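# One Job Fits All: The Ratchet Effect with Many Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes the outcomes of short-term contracting between a patient firm and a privately informed worker. The problem has been solved for two worker types. We solve it for any finite number. All perfect Bayesian equilibria converge, uniformly in the prior, to a cutoff form: workers whose cost exceeds a cutoff stop producing, and all others pool on the efficient contract of the cutoff type. The cutoff solves a static problem, and ties are broken independently of the worker's type. No restriction is placed on off-path beliefs or on history dependence. Equilibria exist for all parameters if a public randomization device is available.

## 1 Introduction

When the sociologist Donald Roy took a job in a piecework machine shop, he found that his colleagues deliberately held back. They expected that anyone who showed how fast a job could be done would see its piece rate cut (Roy, 1952). This is the ratchet effect: an employer who cannot commit to future terms will use what it learns, so the worker avoids teaching it anything.

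How much screening survives in a long relationship? Gerardi and Maestri (2020) answer this question for a worker whose cost is either high or low. As the parties grow patient, the firm either pools the two types or fires the high-cost one. A richer type space seems to give the firm more room. It could sort workers into groups, each with enough remaining uncertainty to protect its members' rents. It could also dismiss costly types one at a time and learn about the others along the way. To our knowledge, the equilibrium outcomes have not been characterized even for three types.

This paper shows that none of these schemes helps. With any finite number of types, a patient firm earns only what it would earn by repeating a single contract forever, and the allocation converges accordingly. Exclusion is the only instrument of screening that survives.

The key idea comes from the analysis of dynamic signaling in Starkov (2020, Proposition 1 and Lemmas 3–5). When one period carries little weight, no type can cleanly separate from an extreme type. Single crossing then passes indifference from two types to all types between them, and induction on the support of beliefs makes on-path strategies payoff-equivalent. His results do not apply to our game, which has unbounded transfers, a forward-looking uninformed player, unrestricted beliefs, and payoffs that are not monotone in reputation. We prove a quantitative, one-sided version of his payoff equivalence that does apply. We combine it with an extreme-point argument that identifies the beliefs at which the costliest type can be kept at work.

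The ratchet effect was formalized by Freixas, Guesnerie and Tirole (1985) and Laffont and Tirole (1988). The latter identified the "take the money and run" deviation that underlies our Lemma 4. Our model and the profit guarantee in Lemma 1 follow Gerardi and Maestri (2020). The role of irreversible exit is also familiar from Board and Pycia (2014). Other work restores learning by changing the environment, through productivity shocks (Acharya and Ortner, 2017) or a population of workers (Ekmekci, Maestri and Wei, 2025). Rich type spaces appear in Malcomson (2016), on relational contracts, and in Mäkimattila and Shirakawa (2026), on monotone Markov equilibria of delegation without transfers. Tracking beliefs jointly with the informed player's payoff vector goes back to Hart (1985).

Section 2 sets up the model. Section 3 recalls the two-type benchmark, Section 4 states the results, and Section 5 applies them to nonlinear pricing. Section 6 concludes. Appendix A proves the characterization, and Appendix B constructs an equilibrium.

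## 2 Model

### 2.1 Primitives

A firm and a worker interact in periods $t=0,1,\dots$. The worker privately knows his persistent type $i\in\{1,\dots,n\}$, which determines his marginal cost $\theta_i$. Assume $\theta_1<\dots<\theta_n$ and let $\Delta\equiv\theta_n-\theta_1$.

A *contract* $(x,q)$ specifies a payment $x\in\mathbb R$ and an output $q$ from a compact set $\mathcal Q\subseteq[0,1]$. It gives the worker $x-\theta_iq$ and the firm $v(q)-x$, where $v$ is continuous. Any type-independent cost of working is netted out of both $x$ and $v$. Both parties weight period $t$ by $(1-\delta)\delta^t$.

Each period opens with a public signal drawn uniformly from $[0,1]$. The firm then offers a *menu*, which is a finite list of at most $M$ contracts, where $1\le M\le\infty$. The worker publicly picks an entry or quits. Quitting ends the game with zero continuation payoffs. The signal is needed only for existence, and all other results hold with or without it.

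### 2.2 Equilibrium Concept

An *equilibrium* is a perfect Bayesian equilibrium in Borel behavior strategies, with discounted payoffs absolutely integrable for every type after every history. The firm and every type of the worker behave optimally at every history. Signals and offers do not move beliefs. Bayes' rule applies after every choice that has positive probability under the current belief, and beliefs are otherwise unrestricted.

An *opening history* ends at the start of a period, and an *offer history* ends just after a menu is offered. At either kind of history $h$, let $\mu(h)$ be the firm's belief, $\Pi(h)$ its continuation payoff, and $U_i(h)$ the continuation payoff of type $i$.

Let $A_i(h)$ be the discounted distribution of type $i$'s future output, with output set to zero after he quits. We compare such distributions in the Wasserstein distance $d$. Expectations under type $i$'s equilibrium play are written $\mathbb E_i$, and $\mathbb E\equiv\sum_i\mu_i(h)\mathbb E_i$. Time is always counted from the history under consideration.

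### 2.3 Assumptions

Let $S_i(q)\equiv v(q)-\theta_iq$. Two assumptions are maintained throughout.

**(EFF)** Each $S_i$ has a unique maximizer $q_i^*$, and $S_i^*\equiv S_i(q_i^*)>0$.

**(LIP)** There is $L\ge1$ such that $S_i(q)\le S_i^*Lq$ for all $i$ and $q$.

The second assumption says that little output creates little surplus. It holds if $v(0)<0$, or if $v(0)=0$ and $v'(0)$ is finite. Concavity of $v$ is not required. The assumptions imply $q_i^*>0$ and $S_1^*>\dots>S_n^*$.

In the *cutoff outcome* $k$, types $i\le k$ take the contract $(\theta_kq_k^*,q_k^*)$ forever and the other types quit. The firm's profit from this outcome, and from the best such outcome, are
$$V_k(\mu)\equiv S_k^*\sum_{i\le k}\mu_i,\qquad V(\mu)\equiv\max_kV_k(\mu).$$
If the cutoff is drawn from a lottery $P$, type $j$ earns the rent
$$R_j(P)\equiv\sum_{k>j}P_k(\theta_k-\theta_j)q_k^*.$$
We use the same formula for any nonnegative vector $P$. Under a lottery, type $j$'s output distribution $A_j(P)$ puts weight $P_k$ on $q_k^*$ for each $k\ge j$ and the remaining weight on zero.

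**Lemma 1.** *In every equilibrium, $\Pi(h)\ge V(\mu(h))$ at every opening history, and after almost every offer that the firm makes there.*

We call $h$ a *node* if it is an opening history, or an offer history at which this bound holds. Equilibrium play from a node almost surely visits only nodes.

If $\mu_k=0$, then $V_k(\mu)$ is either zero or smaller than $V_{k-1}(\mu)$, so cutoff $k$ is not optimal. By compactness there is $c\in(0,1)$ such that $V_k(\mu)=V(\mu)$ implies $\mu_k>c$. A lottery is *admissible* at $h$ if it is supported on $\{k:\mu_k(h)\ge c\}$.

## 3 Two Types

For $n=2$, Gerardi and Maestri (2020) show that equilibrium outcomes converge as $\delta\to1$ to cutoff 2 (pooling) if $\mu_1<S_2^*/S_1^*$. They converge to cutoff 1 (firing) if the inequality is reversed. We do not rely on this result, but its logic is a useful guide.

A low-cost worker who reveals himself loses all future rent, so he must be paid that rent at once. The high-cost worker could collect the same payment and quit. Revelation is therefore possible only when the high-cost worker is expected to produce almost nothing.

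Two features keep this case manageable. The belief is a single number, and only one type has an information rent to protect. Both features disappear with a third type.

## 4 Finite Types

### 4.1 Conflicting Preferences over Reputation

With more types, workers need not agree on which reputation is best.

**Example 1.** Let $\mathcal Q=[0,1]$, $v(q)=q-q^2/2$ and $\theta=(0.1,0.5,0.8)$, so that $q^*=(0.9,0.5,0.2)$. Type 1 earns $0.20$ under cutoff 2 and $0.14$ under cutoff 3. Type 2 earns $0$ and $0.06$, respectively. The two types thus rank these cutoffs in opposite ways.

Such disagreement is what usually makes screening possible. The next result explains why the firm cannot exploit it.

### 4.2 Payoff Equivalence

Fix $a\ge2$ and a node whose belief is supported in $\{1,\dots,a\}$. Let $\tau$ be the first period that opens with $\mu_a=0$, and let $h_\tau$ be that opening history. Set $\delta^\tau=0$ if no such history is reached. Sums over $t<\tau$ include only periods in which a contract is accepted.

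Suppose that play from $h_\tau$ resembles a lottery $P(h_\tau)$ over cutoffs. If type $j$ imitates type $i$ until $\tau$, he then earns approximately
$$f_{ij}(h)\equiv\mathbb E_i\Big[\sum_{t<\tau}(1-\delta)\delta^t(x_t-\theta_jq_t)+\delta^\tau R_j(P(h_\tau))\Big].$$

**Proposition 1.** *Fix an equilibrium and $\omega>0$. Suppose that each opening history with belief supported in $\{1,\dots,a-1\}$ is measurably assigned an admissible lottery $P$ such that*
$$U_j\ge R_j(P)-\omega\ \text{ for all }j,\qquad \sum_j\mu_j|U_j-R_j(P)|\le\omega.$$
*Let $h$ be a node with belief supported in $\{1,\dots,a\}$, and let $\mu_i(h)>0$. Then $U_j(h)\ge f_{ij}(h)-\omega$ for all $j$, and*
$$U_j(h)\le f_{ij}(h)+\frac{\omega}{c\,\mu_i(h)}+(1-\delta)\Delta\qquad\text{for } i\le j\le a.$$

In words, the equilibrium strategy of any type with non-negligible probability is nearly optimal for every costlier type up to $a$. Rents determine cutoff probabilities through a triangular system, so any two such types must face the same chances of every cutoff above both of them.

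### 4.3 From Payoffs to Outcomes

Proposition 1 drives an induction on the costliest type in the support. The induction yields the main result.

**Theorem 1.** *For every $\varepsilon>0$ there is $\bar\delta<1$ with the following property. For every $\delta>\bar\delta$, every prior, every $M$, every equilibrium and every opening history, there is a lottery $P$ over cutoffs such that*

1. $V(\mu)\le\Pi\le\sum_kP_kV_k(\mu)+\varepsilon$;
2. $\sum_i\mu_i\big(|U_i-R_i(P)|+d(A_i,A_i(P))\big)\le\varepsilon$.

The first statement says that profit converges to $V(\mu)$ and that $P$ concentrates on nearly optimal cutoffs. The second says that one lottery describes the rents and outputs of all types.

The main difficulty in the proof is to show that the firm keeps the costliest type $a$ at work only when cutoff $a$ is optimal. Let $K$ be the set of beliefs at which it can do so in the limit. While type $a$ remains productive, posteriors cannot leave $K$. By payoff equivalence, their output-weighted average is the current belief, up to a correction for type $a$ himself.

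Where cutoff $a$ is not optimal, the firm can meet the bound of Lemma 1 only if these posteriors are dispersed. But an extreme point of $K$ is not the average of dispersed points of $K$. Cutoff $a$ is therefore optimal at every extreme point, and hence on all of $K$.

**Corollary 1.** *Fix a full-support prior $\mu$ with a unique optimal cutoff $k$. Along any sequence of equilibria with $\delta\to1$, profit converges to $V_k(\mu)$ and type $i$'s payoff converges to $(\theta_k-\theta_i)^+q_k^*$. His output distribution converges to a point mass at $q_k^*$ if $i\le k$, and at zero otherwise. If $v(0)<0$, the expected discounted tenure of every type $i>k$ also vanishes.*

The optimal cutoff is unique outside finitely many hyperplanes of priors. Finally, the characterization is not vacuous.

**Theorem 2.** *With the public signal and $M<\infty$, an equilibrium exists for every prior and every $\delta\in(0,1)$.*

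## 5 Application: Nonlinear Pricing

A seller supplies a service of quality $q\in[0,1]$ at cost $q^2/2$, as in Mussa and Rosen (1978). A customer with value $u$ who pays $p$ obtains $uq-p$. He leaves for good if he rejects the current menu. This is our model with $\theta=1-u$, $x=q-p$ and $v(q)=q-q^2/2$.

Let $u$ be uniform on $\{1/n,\dots,1\}$. By Theorem 1, a patient seller effectively offers a single product. Its quality $u$ maximizes $u^2/2$ times the share of customers with value at least $u$.

Taking $\delta\to1$ and then $n\to\infty$, the seller offers quality $2/3$ at price $4/9$, serves a third of the market, and earns $2/27$. With commitment it would offer a full product line, serve half of the market, and earn $1/12$. Short-term contracting thus eliminates product variety and reduces coverage, yet costs the seller only one ninth of its profit.

## 6 Conclusion

With finitely many types, short-term contracts and irreversible exit, a patient firm screens only by exclusion. This holds in every equilibrium and for every prior.

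The threshold $\bar\delta$ in Theorem 1 depends on the set of types, so the theorem does not cover a continuum of types. The proof also gives no rate of convergence, and our existence result uses public randomization. These three points are left for future work.

## Appendix A. Proofs and Supplementary Results

### A.1 Proofs: Preliminaries

**Proof of Lemma 1.** Fix $k$ and $0<\varepsilon<S_k^*$. After any signal, the firm can offer only $(\theta_kq_k^*+\varepsilon,q_k^*)$ in every period. Every type $i\le k$ always accepts, since accepting yields a positive payoff and quitting yields zero. Acceptance by other types only adds profit. The firm therefore secures $V(\mu)$. Almost every offer it makes is optimal, so the bound also holds after almost every offer. ∎

We use four elementary facts.

**(F1)** At an offer history $h$, let contract $(x,q)$ lead to the opening history $h'$. Then
$$U_j(h)\ge(1-\delta)(x-\theta_jq)+\delta U_j(h')\quad\text{and}\quad U_j(h)\ge0.$$
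Equality holds for any choice that type $j$ makes with positive probability. If the contract is accepted with positive probability, this includes every $j\in\operatorname{supp}\mu(h')$, and $\operatorname{supp}\mu(h')\subseteq\operatorname{supp}\mu(h)$.

**(F2)** As a function of $\theta_j$, the payoff $U_j(h)$ is convex, nonincreasing and 1-Lipschitz. Indeed, it is the best payoff from copying one of the $n$ types, and each such payoff is affine in $\theta_j$ with slope in $[-1,0]$.

**(F3)** At a node, $\Pi\ge0$ and $\Pi+\sum_i\mu_iU_i\le S_1^*$. Hence $\Pi\le S_1^*$ and $U_j\le S_1^*+\Delta$. By (F1), accepted payments are bounded for fixed $\delta$. This justifies iterating the recursions below.

**(F4)** If $Y$ is determined by the history $h'$ reached at a stopping time, then Bayes' rule gives $\mu_i(h)\mathbb E_i[Y]=\mathbb E[\mu_i(h')Y]$.

### A.2 Proofs: Payoff Equivalence

**Proof of Proposition 1.** The lower bound follows by iterating (F1) along type $i$'s play. For the upper bound, define
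$$r(h)\equiv\max_{i\le j\le a}\big(U_j(h)-f_{ij}(h)\big).$$
Call an opening history *terminal* if $\mu_a=0$.

At a terminal history, $f_{ij}=R_j(P)$. Let $J=\{i\}\cup\{k>i:P_k>0\}$. For $j\in J$, admissibility gives
$$U_j-R_j(P)\le\omega/\mu_j\le\omega/(c\mu_i).$$
The rent $R_j(P)$ is affine in $\theta_j$ between consecutive elements of $J$, and it is zero from $\max J$ on. By (F2), the bound extends to all $j\ge i$. Thus $r\le\omega/(c\mu_i)$ at terminal histories.

Next take an offer node $h$ with $\mu_a(h)>0$, and a contract $(x,q)$ that type $i$ accepts with positive probability. Let $h'$ be the resulting history, and set
$$g_j=(1-\delta)(x-\theta_jq)+\delta f_{ij}(h'),\qquad J'=\{j\ge i:\mu_j(h')>0\}.$$
By (F1), $U_j(h)-g_j\le\delta r(h')$ for $j\in J'$. Every later lottery $P(h_\tau)$ is supported in $\operatorname{supp}\mu(h')$, so $g_j$ is affine in $\theta_j$ between consecutive elements of $J'$. Convexity of $U$ extends the bound to all $j$ from $i$ to $\max J'$.

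If $\max J'<a$, then $h'$ is terminal and $f_{ij}(h')=0$ for $j\ge\max J'$. On that range $U_j(h)$ is nonincreasing and $g_j$ falls by at most $(1-\delta)\Delta$. The bound then holds up to $a$ with this additional error.

If type $i$ quits with positive probability, then $U_j(h)=0$ for all $j\ge i$, which equals the payoff from quitting. Averaging over type $i$'s choices gives
$$r(h)\le\mathbb E_i\Big[\mathbf 1\{\text{accept}\}\big(\delta r(h')+(1-\delta)\Delta\,\mathbf 1\{h'\text{ terminal}\}\big)\Big].$$
At a nonterminal opening history, $r$ is at most its expectation at the next offer node. Iterating,
$$r(h)\le\mathbb E_i\Big[\frac{\delta^\tau\omega}{c\,\mu_i(h_\tau)}\Big]+(1-\delta)\Delta.$$
Finally, $\mathbb E_i[\delta^\tau/\mu_i(h_\tau)]\le1/\mu_i(h)$ by (F4). ∎

### A.3 Proofs: Finite Types

For a node $h$ and a lottery $P$, define the nonnegative error
$$\beta(h,P)\equiv\Pi-\sum_kP_kV_k(\mu)+\max_j\big(R_j(P)-U_j\big)^++\sum_i\mu_i\big(|U_i-R_i(P)|+d(A_i,A_i(P))\big).$$
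Let $\beta(h)$ be its minimum over admissible lotteries. We prove the following by induction on $a$.

**H($a$).** *As $\delta\to1$, $\beta(h)\to0$ uniformly over all priors, all $M$, all equilibria, and all nodes with belief supported in $\{1,\dots,a\}$.*

For $a=1$ we have $S_1^*\le\Pi\le\Pi+U_1\le S_1^*$. Hence $U_1=0$, the worker produces $q_1^*$ forever, and $\beta=0$.

From now on, fix $a\ge2$ and assume H($a-1$). The hypothesis of Proposition 1 then holds with $\beta(h_\tau,P(h_\tau))\le\omega$, where $\omega\to0$ as $\delta\to1$. The lotteries can be chosen rational, and hence measurably.

An *$a$-node* is a node whose costliest type in the support is $a$. At such a node, let
$$s(h)\equiv\frac{U_{a-1}(h)-U_a(h)}{\theta_a-\theta_{a-1}}\in[0,1].$$
For each $i$ in the support, define
$$B_i(\cdot)=\mathbb E_i\sum_{t<\tau}(1-\delta)\delta^t\mathbf 1\{q_t\in\cdot\},\qquad Q_i=\int q\,dB_i,$$
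$$X_i=\mathbb E_i\sum_{t<\tau}(1-\delta)\delta^tx_t,\qquad P^i=\mathbb E_i[\delta^\tau P(h_\tau)].$$
Set these to zero for other types. Then $f_{ij}=X_i-\theta_jQ_i+R_j(P^i)$. Also $P^i_k=0$ for $k\ge a$, and $P^a=0$. Since $X_i=U_i+\theta_iQ_i-\mathbb E_i[\delta^\tau U_i(h_\tau)]$, it is bounded uniformly in $\delta$.

A *convergent sequence* is a sequence of $a$-nodes with $\delta\to1$ along which $\mu$, $\Pi$ and all $U_i,A_i,B_i,X_i,P^i$ converge, with measures converging weakly. Every sequence of $a$-nodes with $\delta\to1$ has a convergent subsequence. We denote limits by the same letters. Let $I$ be the support of the limit belief, and let $m=\min I$.

The first step records what payoff equivalence implies in the limit.

**Lemma 2.** *In the limit of a convergent sequence, the following hold for every $i\in I$.*

*(a) $U_j\ge U_a+(\theta_a-\theta_j)Q_i+R_j(P^i)$ for $j\le a$, with equality if $j\ge i$.*

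*(b) $Q_i\le s$, with equality if $i<a$. Moreover, $P^i_k=P^m_k$ for $k>i$, and $P^i_i\le P^m_i$.*

*(c) $B_i(\mathcal Q)+\sum_kP^i_k\le1$. On $(0,1]$, the measure $A_i$ equals $B_i$ plus mass $P^i_k$ at $q_k^*$ for each $k\ge i$.*

*In addition,*
$$V(\mu)\le\Pi\le\Pi+U_a=\sum_{i\in I}\mu_i\Big(\int S_a\,dB_i+\sum_{k\ge i}P^i_kS_k^*\Big).\tag{A.1}$$

**Proof.** Proposition 1 gives $U_j\ge f_{ij}$ in the limit, with equality for $i\le j\le a$. Taking $j=a$ yields $X_i=U_a+\theta_aQ_i$, which proves (a). Taking $j=a-1$ in (a) proves the claim about $Q_i$.

The rest of (b) is trivial for $i\in\{m,a\}$. For $m<i<a$, compare (a) for $i$ and for $m$. This gives $R_j(P^i)=R_j(P^m)$ for $i\le j\le a$, and $R_{i-1}(P^i)\le R_{i-1}(P^m)$. The rent $R_j(P)$ depends only on coordinates above $j$, with a positive coefficient on $P_{j+1}$. Solving from the top proves (b).

The inequality in (c) holds path by path. The formula for $A_i$ follows by splitting play at $\tau$, because (F4) gives
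$$\mu_i(h)\,\mathbb E_i\big[\delta^\tau d\big(A_i(h_\tau),A_i(P(h_\tau))\big)\big]\le\omega.$$

Finally, $\Pi(h)=\sum_i\mu_i(\int v\,dB_i-X_i)+\mathbb E[\delta^\tau\Pi(h_\tau)]$. By (F4), the last term is within $\omega$ of $\sum_i\mu_i\sum_{k\ge i}P^i_kS_k^*$. Substituting for $X_i$ in the limit gives (A.1). ∎

It follows that the induction step is complete once positive output before $\tau$ is known to be efficient for type $a$.

**Lemma 3.** *Suppose that in the limit of a convergent sequence, $B_i$ is concentrated on $\{0,q_a^*\}$ for all $i\in I$. Then $\Pi=V(\mu)$ and $U_a=0$ in the limit. Moreover, $\beta(h,P)\to0$ for an eventually admissible lottery $P$ with $P_a=Q_m/q_a^*$.*

**Proof.** Let $\tilde P^i$ be $P^i$ with coordinate $a$ replaced by $B_i(\{q_a^*\})=Q_i/q_a^*$, and set $P=\tilde P^m$. By Lemma 2, $\sum_kP_k\le1$ and $\tilde P^i_k\le P_k$ for $k\ge i$. Zero output yields nonpositive surplus, so (A.1) gives
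$$V(\mu)\le\Pi\le\Pi+U_a\le\sum_{i\in I}\mu_i\sum_{k\ge i}\tilde P^i_kS_k^*\le\sum_kP_kV_k(\mu)\le V(\mu).$$
Equality holds throughout. Hence $U_a=0$, $P$ is a lottery over optimal cutoffs, and $\tilde P^i_k=P_k$ for $i\in I$ and $k\ge i$.

Lemma 2(c) now gives $A_i=A_i(P)$ on $I$. Lemma 2(a) for type $m$ gives $U_j\ge R_j(P)$ for $j\le a$, with equality on $I$. For $j>a$ we have $U_j\ge0=R_j(P)$. Thus $\beta(h,P)\to0$. Optimal cutoffs have limit probability above $c$, so $P$ is eventually admissible. ∎

To measure inefficiency before $\tau$, define at every $a$-node
$$\Lambda\equiv\sum_i\mu_i\int q\,\big(S_a^*-S_a(q)\big)\,dB_i\ge0,\qquad\Psi\equiv\Pi+U_a+\Lambda.$$
The next lemma handles nodes where $s$ is small. It also shows that the worker's choice cannot make $s$ collapse.

**Lemma 4.** *(i) For every $\varepsilon>0$ there is $\eta>0$ such that, for $\delta$ close to one, every $a$-node with $s\le\eta$ satisfies $\sum_i\mu_iQ_i\le\varepsilon$ and $\Psi\le V(\mu)+\varepsilon$.*

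*(ii) For every $\eta>0$ there is $\eta'>0$ such that the following holds for $\delta$ close to one. If $h$ is an offer $a$-node with $s(h)>\eta$, and $h'$ follows a contract accepted with positive probability, then $h'$ is an $a$-node with $s(h')>\eta'$.*

**Proof.** If $s\to0$ along a convergent sequence, then $Q_i=0$ on $I$ by Lemma 2(b). Thus $\Lambda\to0$, and Lemma 3 applies with $P_a=0$. Any failure of (i) would produce a sequence contradicting this.

If (ii) fails, there are pairs $(h,h')$ with $\delta\to1$ and $s(h)>\eta$ such that either $\mu_a(h')=0$ throughout, or the $h'$ form a convergent sequence with $s(h')\to0$. By H($a-1$) or the previous paragraph, there are admissible lotteries $P$ on $\{1,\dots,a-1\}$ with $\beta(h',P)\to0$.

Let $j$ be the largest index with $P_j>0$. Then $R_j(P)=0$ and $\mu_j(h')\ge c$, so $U_j(h')\to0$. Type $j$ accepts the contract $(x,q)$ leading to $h'$, and type $a$ could accept it and then quit. Therefore
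$$U_{a-1}(h)\le U_j(h)=(1-\delta)(x-\theta_jq)+o(1)\le U_a(h)+(1-\delta)\Delta+o(1).$$
This contradicts $s(h)>\eta$. ∎

Let $e_a$ be the belief that is certain of type $a$. Let $K$ be the closure of the set consisting of $e_a$ and the limit beliefs of all convergent sequences with limit $s>0$. Compactness and Lemma 4(ii) give:

**(F5)** Fix $\eta>0$. As $\delta\to1$, the beliefs at $a$-nodes with $s>\eta$ approach $K$ uniformly. So do the beliefs at the successors $h'$ in Lemma 4(ii).

**Lemma 5.** *$V(\mu)=S_a^*$ for every $\mu\in K$.*

**Proof.** We show that every $\mu\in K$ is the mean of a probability measure $\gamma$ on $K$ such that
$$V(\mu)-S_a^*\le LS_1^*\int\|\nu-\mu\|_1\,\gamma(d\nu).\tag{A.2}$$
This suffices. The convex function $V$ attains its maximum over the convex hull of $K$ at an extreme point, which belongs to $K$. There $\gamma$ must be a point mass, so the maximum is at most $S_a^*$. On the other hand, $V\ge V_a=S_a^*$ on $K$.

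The claim holds at $e_a$, and it passes to limits by weak compactness. So consider a convergent sequence with limit belief $\mu$ and limit $s>0$.

*Step 1: a bound on profit.* Let $w(q)=\min\{1,Lq\}$. Then $q\le w(q)\le Lq$ and $S_a(q)\le S_a^*w(q)$. Put $T_i=\int w\,dB_i\le1$, and fix $T\in[0,1]$.

Call a vector a *truncation* if it is obtained from $P^m$ by deleting mass from the lowest coordinates first. Truncations are totally ordered. Let $P'$ be the largest truncation with total mass at most $1-T$.

By Lemma 2, for $i\in I$ with $i<a$, the vector $(P^i_k\mathbf 1\{k\ge i\})_k$ is a truncation with mass at most $1-T_i$. It therefore exceeds $P'$ by total mass at most $(T-T_i)^+$. Since $\sum_kP'_kV_k(\mu)\le(1-T)V(\mu)$, inequality (A.1) gives
$$V(\mu)\le S_a^*\sum_i\mu_iT_i+(1-T)V(\mu)+S_1^*\sum_{i<a}\mu_i(T-T_i)^+.$$
Rearranging,
$$T\big(V(\mu)-S_a^*\big)\le S_1^*\Big(\sum_{i<a}\mu_i|T_i-T|+\mu_a(T_a-T)^+\Big).\tag{A.3}$$

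*Step 2: the distribution of posteriors.* Let $\mu^{t+1}$ be the belief after the choice in period $t$. Along the sequence, define measures on beliefs by
$$\lambda(\cdot)=\mathbb E\sum_{t<\tau}(1-\delta)\delta^tq_t\mathbf 1\{\mu^{t+1}\in\cdot\},\qquad\lambda^w(\cdot)=\mathbb E\sum_{t<\tau}(1-\delta)\delta^tw(q_t)\mathbf 1\{\mu^{t+1}\in\cdot\}.$$
Pass to weak limits along a subsequence. Then $\lambda\le\lambda^w\le L\lambda$, and (F4) gives
$$\int\nu_i\,d\lambda=\mu_iQ_i,\qquad\int\nu_i\,d\lambda^w=\mu_iT_i.$$

Both limits are supported on $K$. To see this, take $\varepsilon$ and $\eta$ as in Lemma 4(i). Periods from the first offer node with $s\le\eta$ onward contribute mass at most $\varepsilon$ to $\lambda$. Earlier periods contribute only beliefs that approach $K$, by (F5). Now let $\varepsilon\to0$.

*Step 3: conclusion.* Add an atom of mass $\mu_a(s-Q_a)\ge0$ at $e_a$ to both limits, obtaining $\bar\lambda$ and $\bar\lambda^w$. We still have $\bar\lambda\le\bar\lambda^w\le L\bar\lambda$. By Lemma 2(b), $\int\nu\,d\bar\lambda=s\mu$. Hence $\gamma=\bar\lambda/s$ is a probability measure on $K$ with mean $\mu$.

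Let $\bar T\ge s$ be the mass of $\bar\lambda^w$, and take $T=\min\{1,\bar T\}\ge s$ in (A.3). Since every $T_i\le1$, replacing $T$ with $\bar T$ does not reduce the right-hand side. Moreover, $\mu_i(T_i-\bar T)$ equals $\int(\nu_i-\mu_i)\,d\bar\lambda^w$ for $i<a$, and is at most this integral for $i=a$. Therefore
$$s\big(V(\mu)-S_a^*\big)\le S_1^*\int\|\nu-\mu\|_1\,d\bar\lambda^w\le LS_1^*\int\|\nu-\mu\|_1\,d\bar\lambda.$$
Dividing by $s$ gives (A.2). ∎

**Proof of Theorem 1.** To establish H($a$), it is enough to show that $\Lambda\to0$ along every convergent sequence. By (EFF), each limit $B_i$ with $i\in I$ is then concentrated on $\{0,q_a^*\}$, and Lemma 3 applies. The case $s\to0$ was covered in the proof of Lemma 4, so suppose the limit of $s$ is positive.

Fix $\varepsilon>0$. Take $\eta$ as in Lemma 4(i), smaller than the limit of $s$. Starting from a node $h$ far along the sequence, let $\rho$ be the first period whose offer node $h_\rho$ has $s\le\eta$. Set $\delta^\rho=0$ if no such node is reached.

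By Lemma 4(ii), all nodes up to and including $h_\rho$ are $a$-nodes. The belief at $h_\rho$ is that of $h$ or of a successor described in (F5). Lemmas 4(i) and 5 thus give
$$\Psi(h_\rho)\le V(\mu(h_\rho))+\varepsilon\le S_a^*+2\varepsilon.$$

Consider an offer node $\hat h$ before $\rho$. Every contract accepted there with positive probability keeps type $a$ in the support, so it is optimal for him. If some type in the support quits, then $U_a(\hat h)=0$ by (F2). Type $a$ is therefore indifferent among all choices made with positive probability. Adding the recursions for $\Pi$, $U_a$ and $\Lambda$, the payments cancel:
$$\Psi(\hat h)=\mathbb E\Big[\mathbf 1\{\text{accept}\}\Big((1-\delta)\big[(1-q)S_a(q)+qS_a^*\big]+\delta\Psi(h')\Big)\Big].$$
The flow term is at most $(1-\delta)S_a^*$. At opening nodes, $\Psi$ equals its expectation at the next offer node. Iterating,
$$\Psi(h)-S_a^*\le\mathbb E\big[\delta^\rho\big(\Psi(h_\rho)-S_a^*\big)\big]\le2\varepsilon.$$
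Since $\Pi(h)\ge S_a^*$ and $U_a(h)\ge0$, we obtain $\Lambda(h)\le2\varepsilon$. This proves H($a$), and H($n$) implies the theorem. ∎

**Proof of Corollary 1.** Part 1 of Theorem 1 forces $P_k\to1$, and the claims about payoffs and outputs follow.

Total surplus $\Pi+\sum_i\mu_iU_i$ thus converges to $\sum_{i\le k}\mu_iS_i(q_k^*)$. This is also the limit of the surplus generated by types $i\le k$ alone. Each type $i>k$ generates $v(0)$ times his discounted tenure, plus a vanishing term. If $v(0)<0$, these tenures must vanish. ∎

## Appendix B. Existence of Equilibrium

This appendix proves Theorem 2 by adapting the recursive method of Abreu, Pearce and Stacchetti (1990). Define
$$Y_0(\mu)=\Big\{(U,\Pi)\in\mathbb R_+^{n+1}:|U_i-U_j|\le|\theta_i-\theta_j|\text{ for all }i,j,\ \ \Pi+\sum_i\mu_iU_i\le S_1^*\Big\}.$$
Call a correspondence $Y\subseteq Y_0$ *regular* if it has a closed graph and nonempty convex values. The correspondence $Y_0$ is regular.

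*Step 1: responses to a menu.* Fix a regular $Y$, a belief $\mu$ and a menu $C=((x_l,q_l))_l$. A *$Y$-response* consists of mixed choices $\sigma_j$, posteriors $\mu^l$ and continuation payoffs $(U^l,\Pi^l)\in Y(\mu^l)$ such that:

- $\mu^l_j\sum_i\mu_i\sigma_i(l)=\mu_j\sigma_j(l)$ for all $j$ and $l$;
- each $\sigma_j$ is optimal when entry $l$ is worth $(1-\delta)(x_l-\theta_jq_l)+\delta U^l_j$ and quitting is worth zero.

Its payoff vector $(U,\Pi)$ consists of the types' optimal values and the firm's expected profit.

A response exists. Require every choice to have probability at least $\varepsilon$, so that posteriors are continuous in $\sigma$. Kakutani's theorem, applied jointly to $\sigma$ and the continuation payoffs, gives a constrained response. Any limit as $\varepsilon\to0$ is a response. The set of responses is compact and has a closed graph in $(\mu,C)$.

*Step 2: the operator.* Let $\pi_Y(\mu)$ be the supremum over menus of the firm's lowest profit among $Y$-responses. It is a supremum of lower semicontinuous functions, so it is lower semicontinuous. It is nonnegative because a sufficiently low payment is always rejected.

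Let $F_Y(\mu)$ be the set of payoff vectors of $Y$-responses, to any menu, with $\Pi\ge\pi_Y(\mu)$. Any response payoff with $\Pi\ge0$ lies in $Y_0(\mu)$, since maximization preserves the Lipschitz bounds and flow surplus is at most $S_1^*$.

Choose $\bar x$ with $(1-\delta)(\bar x-\max_i|\theta_i|)>S_1^*+\Delta$. A payment above $\bar x$ is incompatible with payoffs in $Y_0(\mu)$. A payment below $-\bar x$ is never accepted and can be raised to $-\bar x$ without effect. Thus all response payoffs with $\Pi\ge0$ arise from the compact set of menus with payments in $[-\bar x,\bar x]$.

It follows that $F_Y$ has a closed graph. It is nonempty because it contains the response payoff with the highest profit. Hence $\Phi Y(\mu)\equiv\operatorname{conv}F_Y(\mu)$ is regular. Enlarging $Y$ adds responses and lowers $\pi_Y$, so $\Phi$ is monotone.

*Step 3: a self-generating correspondence.* The sequence $Y_{r+1}=\Phi Y_r$ decreases to a regular correspondence $Y^*$. Any limit of $Y_r$-responses as $r\to\infty$ is a $Y^*$-response.

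Take $y\in Y^*(\mu)$. For each $r$, write $y$ as a convex combination of $n+2$ points of $F_{Y_r}(\mu)$, and pass to limits of the weights, menus and responses. For any fixed menu, each approximating profit is at least that of the worst $Y_r$-response to this menu. Taking limits of those worst responses as well shows that each limit profit is at least $\pi_{Y^*}(\mu)$. Thus $Y^*\subseteq\Phi Y^*$.

*Step 4: strategies.* The state is a pair $(\mu,y)$ with $y\in Y^*(\mu)$. The public signal selects one of the $n+2$ menus and responses that generate $y$. If the firm offers that menu, the associated response is played. After any other menu, the $Y^*$-response that is worst for the firm is played. The response determines the next state. The Kuratowski–Ryll-Nardzewski and measurable maximum theorems provide Borel selections of these objects.

Promised payoffs are bounded and satisfy the payoff recursion, so they are the actual payoffs. Beliefs obey Bayes' rule, and by construction no one-shot deviation is profitable.

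A deviator's future flow payoffs are bounded above, because the firm never offers more than $\bar x$ and the worker never accepts less than $-\bar x$. Iterating the one-shot inequalities therefore rules out all deviations. Starting from the prior $\mu$ and any $y\in Y^*(\mu)$ gives an equilibrium. ∎
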